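\documentclass{amsart}
\usepackage[UKenglish]{babel}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Lr}{\mathcal{L}_{\mathrm{r}}}
\newcommand{\Lor}{\mathcal{L}_{\mathrm{or}}}
\newcommand{\rc}[1]{{#1}^{\mathrm{rc}}}
\newcommand{\ol}[1]{\overline{#1}}
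\newcommand{\NTP}{\mathrm{NTP}_2}
\newcommand{\TP}{\mathrm{TP}_2}
\newcommand{\IP}{\mathrm{IP}}

\title[Real places and definable orderings in NIP fields]{Real places, sums of squares and definable orderings in NIP fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every formally real NIP field has finitely many real places and finite Pythagoras number. The same holds for $\NTP$, $k$-dependent and rosy fields, with no assumption of largeness, boundedness, henselianity or finite rank. It follows that in such a field every order topology is definable in the language of rings. For every ordering, either the field is dense in its real closure and the ordering is definable in the language of rings, or some non-trivial convex valuation is definable in that language. In particular, all archimedean orderings are definable. The main algebraic result is that an ultraproduct of fields whose Pythagoras numbers tend to infinity has infinitely many real places.
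\end{abstract}

\maketitle

\section{Introduction}

An ordered field can be studied in the language of rings $\Lr=\{+,-,\cdot,0,1\}$ or in its expansion $\Lor$ by the symbol $<$. In general, the second language defines more sets\footnote{Definable sets may involve parameters.} than the first. Krapp, Kuhlmann and Leh\'ericy \cite{kkl} gave criteria for the $\Lor$-definability of henselian valuations and related them to density in the real closure. Dittmann, Jahnke, Krapp and Kuhlmann \cite{djkk} extended these criteria to convex valuations and showed that the resulting valuations need not be $\Lr$-definable. Behind this work lies the Shelah--Hasson Conjecture, which for ordered fields says that a strongly NIP ordered field is almost real closed, i.e.\ has a henselian valuation with real closed residue field \cite[Conjecture~6.2]{kkl}. Shelah's conjecture on NIP fields makes the same prediction for every formally real NIP field.

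The prediction is correct for dp-finite fields by Johnson's classification \cite{johnson}. Beyond finite rank, the published results on orderings that we know of require a geometric hypothesis on the field. Montenegro \cite{montenegro} treats pseudo real closed fields, and Kaplan, Matthews and Walsberg \cite{kmw} treat large rosy fields. In both cases the model theoretic assumption forces the field to be bounded. It then has finitely many square classes, so its orderings are finite in number and definable. NIP fields, however, can have infinitely many square classes. Moreover, assuming the geometric Lang conjecture, of which a proof has been announced, there is a stable field of characteristic $0$ which is not algebraically closed \cite{stable}. Thus Shelah's conjecture cannot be expected in general, and it is natural to ask which of its consequences hold for \emph{all} NIP fields.

We address this for orderings and sums of squares. An almost real closed field has one real place and Pythagoras number $1$. We do not prove the Shelah--Hasson Conjecture, but we show that both invariants are always finite, and this suffices to define order topologies and many convex valuations in the pure field.

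\begin{maintheorem}
Let $K$ be a formally real field whose $\Lr$-theory is NIP, or $\NTP$, or $k$-dependent for some $k$, or rosy. Then $K$ has finitely many real places and finite Pythagoras number. Moreover, for every ordering $<$ on $K$ the following hold.
\begin{enumerate}
\item The order topology has an $\Lr$-definable basis.
\item If $(K,<)$ is dense in its real closure, for instance if it is archimedean, then $<$ is $\Lr$-definable.
\item If $(K,<)$ is not dense in its real closure, then it has a non-trivial $\Lr$-definable convex valuation.
\end{enumerate}
\end{maintheorem}

The paper is organised as follows. Section~\ref{sec:prelim} recalls what we need on real places and sums of squares. In Section~\ref{sec:norm} we show that distinct real places give rise to independent norm groups of quadratic extensions, so that infinitely many real places are incompatible with each of the tameness conditions above (Theorem~\ref{thm:wild}). This does not yet make any ordering definable, since a field with a single ordering can have infinite Pythagoras number. The key step is taken in Section~\ref{sec:pyth}: unbounded sums of squares create infinitely many real places in an ultraproduct (Theorem~\ref{thm:ultra}). In Section~\ref{sec:def} we study fields in which both invariants are finite. For these, \cite[Theorem~5.3]{kkl} holds in $\Lr$ and without henselianity (Theorem~\ref{thm:convex}). In Section~\ref{sec:appl} we deduce the Main Theorem, bound the Pythagoras number of any field in terms of the VC-dimension of a single formula (Corollary~\ref{cor:uniform}), and remove largeness from the theorem of \cite{kmw} on orderings of rosy fields (Corollary~\ref{cor:rosy}). Section~\ref{sec:questions} lists some questions.

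\section{Preliminaries on real places and sums of squares}\label{sec:prelim}

We write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. A valuation $v$ on a field $K$ has valuation ring $\OO_v$, maximal ideal $\MM_v$, value group $vK$ and residue field $Kv$. The real closure of an ordered field $K$ is $\rc{K}$. General references for this section are \cite{lam83,lam05}.

We identify an ordering with its set $P\subseteq K^\times$ of positive elements. A \textbf{preordering} is a subgroup of $K^\times$ which contains all non-zero squares and is closed under addition. The set $\Sigma_K$ of non-zero sums of squares is a preordering if $K$ is formally real.

\begin{fact}[Artin--Schreier]\label{fact:as}
Every preordering is contained in an ordering and is the intersection of the orderings containing it.
\end{fact}

Let $T$ be a preordering and let $e$ lie in some ordering containing $T$. We denote by $T[e]$ the set of non-zero elements $s+es'$ with $s,s'\in T\cup\{0\}$. It is a preordering, and an ordering contains it if and only if it contains $T$ and $e$.

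A \textbf{real place} of $K$ is a place $\lambda\colon K\to\R\cup\{\infty\}$, and $M(K)$ is the set of real places. The \textbf{natural valuation} of an ordering $P$ has the convex hull of $\Z$ as its valuation ring. Its residue field is archimedean, so it determines a real place $\lambda_P$. For $\lambda\in M(K)$, let $v_\lambda$ be the associated valuation and put
$$U_\lambda=\{x\in K\mid \lambda(x)\in\R^{>0}\},\qquad T_\lambda=\{uy^2\mid u\in U_\lambda,\ y\in K^\times\}.$$
The next two lemmas are classical (cf.\ \cite{brown,lam83}). We include their short proofs.

\begin{lemma}\label{lem:places}
Let $\lambda\in M(K)$.
\begin{enumerate}
\item An ordering $P$ satisfies $\lambda_P=\lambda$ if and only if $U_\lambda\subseteq P$.
\item $T_\lambda$ is a preordering. It is the intersection of the orderings $P$ with $\lambda_P=\lambda$, and there is at least one such ordering.
\item $T_\lambda\cup-T_\lambda=\{x\in K^\times\mid v_\lambda(x)\in 2v_\lambda K\}$.
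\end{enumerate}
\end{lemma}

\begin{proof}
(1) The forward direction is clear. Suppose that $U_\lambda\subseteq P$. If $\lambda(x)\neq\infty$ and $r<\lambda(x)<s$ with $r,s\in\Q$, then $x-r,\,s-x\in P$. Hence $\lambda_P(x)=\lambda(x)$. If $\lambda(x)=\infty$, apply this to $x^{-1}$.

(2) Let $u,u'\in U_\lambda$ and $y,z\in K^\times$ with $v_\lambda(y)\leq v_\lambda(z)$. Then $u+u'(z/y)^2\in U_\lambda$, so $uy^2+u'z^2\in T_\lambda$. The rest follows from (1) and Fact~\ref{fact:as}.

(3) The units of $v_\lambda$ are the elements of $U_\lambda\cup-U_\lambda$.
\end{proof}

\begin{lemma}[Approximation]\label{lem:approx}
Let $\lambda_1,\ldots,\lambda_n\in M(K)$ be distinct, let $r_1,\ldots,r_n\in\R$ and let $\varepsilon>0$. Then there is $x\in K$ such that $\lambda_i(x)\neq\infty$ and $|\lambda_i(x)-r_i|<\varepsilon$ for all $i$.
\end{lemma}

\begin{proof}
Let $H$ be the $\Q$-algebra of elements at which all real places are finite. It contains $1/(1+x^2)$ and $x/(1+x^2)$ for every $x\in K$, and the values of a real place at these two elements determine its value at $x$. So for $i\neq j$ the $\Q$-linear map $\lambda_i-\lambda_j\colon H\to\R$ is non-zero. As $H$ is not a finite union of proper subspaces, there is $h\in H$ such that the $\lambda_i(h)$ are distinct. Take $f\in\R[X]$ with $f(\lambda_i(h))=r_i$ for all $i$, approximate it by some $g\in\Q[X]$, and set $x=g(h)$.
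\end{proof}

The \textbf{Pythagoras number} $p(K)\in\N\cup\{\infty\}$ is the least $n$ such that every sum of squares in $K$ is a sum of $n$ squares. For $k\in\N_0$ and $e\in K^\times$, let $G_k(K)$ be the set of non-zero sums of $2^k$ squares. Let $G_k(K,e)$ be the set of non-zero elements $s+es'$, where $s$ and $s'$ are sums of $2^k$ squares. These are the sets of non-zero values of Pfister forms, which gives the following (cf.\ \cite[Chapter~X, \S1]{lam05}).

\begin{fact}[Pfister]\label{fact:pfister}
If $\operatorname{char}K\neq2$, then $G_k(K)$ and $G_k(K,e)$ are subgroups of $K^\times$ containing all non-zero squares.
\end{fact}

We also use two elementary implications, valid for $\operatorname{char}K\neq 2$:
\begin{equation}\label{eq:pyth}
\begin{aligned}
G_{k+1}(K)=G_k(K)\ &\Longrightarrow\ p(K)\leq 2^k,\\
-1\in G_k(K)\ &\Longrightarrow\ p(K)\leq 2^{k+1}.
\end{aligned}
\end{equation}
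The second holds because every element is a difference of two squares.

\medskip

We now recall the model theoretic notions (see \cite{simon,chernikov,ch,eo}). A formula $\varphi(x;y)$ has $\TP$ if some model contains parameters $c_{i,j}$, $i,j\in\N$, such that each row $\{\varphi(x;c_{i,j})\mid j\in\N\}$ is pairwise inconsistent, while each path $\{\varphi(x;c_{i,f(i)})\mid i\in\N\}$, for $f\colon\N\to\N$, is consistent. A formula $\varphi(x;y_1,\ldots,y_k)$ has $\IP_k$ if for every $n$ there are parameters $c_{l,i}$, for $1\leq l\leq k$ and $1\leq i\leq n$, such that every subset of $\{1,\ldots,n\}^k$ has the form $\{t\mid \varphi(b;c_{1,t_1},\ldots,c_{k,t_k})\}$ for some $b$. A theory is $\NTP$ if no formula has $\TP$, and \textbf{$k$-dependent} if no formula has $\IP_k$. NIP means $1$-dependent and implies $\NTP$. A theory is \textbf{rosy} if all its local thorn-ranks are finite. All these properties pass to reducts. Of rosiness we only need a standard chain condition (cf.\ \cite{ekp}).

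\begin{fact}\label{fact:rosy}
In a rosy theory, let $A$ be a definable group and $(H_a)_a$ a uniformly definable family of subgroups. Then there is $n\in\N$ such that no model contains $a_1,\ldots,a_n$ for which the index of $\bigcap_{j\leq i}H_{a_j}$ in $A\cap\bigcap_{j<i}H_{a_j}$ is infinite for all $i\leq n$.
\end{fact}

Indeed, the cosets of $H_a$ are pairwise disjoint and are indexed by an $a$-definable set of imaginaries. Given $a_1,\ldots,a_n$ with infinite indices, downward induction on $i$ shows that each coset of $\bigcap_{j\leq i}H_{a_j}$ has local thorn-rank at least $n-i$ with respect to the family of all these cosets.

\section{Norm groups and real places}\label{sec:norm}

For $a\in K$, consider the subgroup
$$N_a=\{y^2-az^2\mid y,z\in K\}\setminus\{0\}$$
of $K^\times$. Let $\nu(x,y)$ be the existential $\Lr$-formula expressing $x\in N_y$. Let $d(K)\in\N_0\cup\{\infty\}$ be its \textbf{VC-dimension}. This is the supremum of all $n$ for which there are $a_1,\ldots,a_n\in K$ such that every subset of $\{1,\ldots,n\}$ has the form $\{i\mid b\in N_{a_i}\}$ for some $b\in K$.

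Chain conditions for uniformly definable subgroups are a standard tool for NIP and $\NTP$ fields. They were applied to Artin--Schreier extensions in \cite{ksw,cks}. We apply the same principle to the groups $N_a$. Non-membership is witnessed by a real place: by Lemma~\ref{lem:places},
\begin{equation}\label{eq:neg}
a\in-U_\lambda\ \Longrightarrow\ N_a\subseteq T_\lambda\ \Longrightarrow\ N_a\cap-U_\lambda=\emptyset .
\end{equation}
The following lemma produces elements which belong to many of these groups at once.

\begin{lemma}\label{lem:norm}
Let $\Lambda\subseteq M(K)$ be finite and non-empty, and let $a_1,\ldots,a_r\in\bigcap_{\lambda\in\Lambda}U_\lambda$. For any signs $\sigma_\lambda\in\{\pm1\}$ there is $b\in K^\times$ such that $b\in N_{a_i}$ for all $i$ and $b\in\sigma_\lambda U_\lambda$ for all $\lambda\in\Lambda$.
\end{lemma}

\begin{proof}
For a commutative ring $R$ and $y\in R^r$, let
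$$A_y=R[X_1,\ldots,X_r]/(X_1^2-y_1,\ldots,X_r^2-y_r).$$
This algebra is free over $R$ on the monomials $X^I=\prod_{i\in I}X_i$ with $I\subseteq\{1,\ldots,r\}$. The norm of $\sum_Ic_IX^I$ from $A_y$ to $R$ equals $F(y,c)$, where $F$ is a polynomial with integer coefficients that does not depend on $R$.

First take $R=K$ and $y=a=(a_1,\ldots,a_r)$. For each $i$, the algebra $A_a$ is free over its subalgebra $K[X_i]/(X_i^2-a_i)$. By transitivity of norms, every non-zero value $F(a,c)$ lies in $N_{a_i}$.

Now let $\lambda\in\Lambda$ and take $R=\R$ and $y=\lambda(a)$. All $\lambda(a_i)$ are positive, so $A_{\lambda(a)}\cong\R^{2^r}$, and the norm is the product of the coordinates. Hence there is a real tuple $\gamma^\lambda$ with $F(\lambda(a),\gamma^\lambda)=\sigma_\lambda$. By Lemma~\ref{lem:approx}, we can choose $c_I\in K$ with $\lambda(c_I)$ arbitrarily close to $\gamma^\lambda_I$ for all $\lambda\in\Lambda$ simultaneously. If the approximation is good enough, then $b=F(a,c)$ is as required.
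\end{proof}

\begin{proposition}\label{prop:indep}
Let $\Lambda_1,\ldots,\Lambda_n\subseteq M(K)$ be finite, non-empty and pairwise disjoint. Let $a_1,\ldots,a_n\in K$ be such that $a_i\in-U_\lambda$ for $\lambda\in\Lambda_i$, and $a_i\in U_\lambda$ for $\lambda\in\Lambda_j$ with $j\neq i$. Then for each $i$ there are elements $b_\lambda\in K^\times$, $\lambda\in\Lambda_i$, which lie in $N_{a_j}$ for all $j\neq i$ and represent distinct non-trivial cosets of $N_{a_i}$.

In particular, every subset of $\{1,\ldots,n\}$ has the form $\{i\mid b\in N_{a_i}\}$ for some $b\in K^\times$.
\end{proposition}

\begin{proof}
Let $\lambda\in\Lambda_i$. Apply Lemma~\ref{lem:norm} to $\Lambda_i$ and the elements $a_j$ with $j\neq i$. This gives $b_\lambda$, lying in $N_{a_j}$ for all $j\neq i$, such that $b_\lambda\in-U_\lambda$ and $b_\lambda\in U_\mu$ for all $\mu\in\Lambda_i\setminus\{\lambda\}$. For such $\mu$, both $b_\lambda$ and $b_\lambda/b_\mu$ lie in $-U_\lambda$. By \eqref{eq:neg}, neither lies in $N_{a_i}$.

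For the last claim, fix $\lambda_i\in\Lambda_i$ for each $i$. Given $S\subseteq\{1,\ldots,n\}$, the element $\prod_{j\notin S}b_{\lambda_j}$ lies in $N_{a_i}$ if and only if $i\in S$.
\end{proof}

Elements $a_i$ as in Proposition~\ref{prop:indep} always exist, by Lemma~\ref{lem:approx}.

\begin{theorem}\label{thm:wild}
Let $K$ be a field. If $d(K)$ is finite, then $|M(K)|\leq d(K)$. If $M(K)$ is infinite, then in the $\Lr$-theory of $K$ the following hold.
\begin{enumerate}
\item The formula $\varphi(x;y,z)$ expressing $x\in zN_y$ has $\TP$.
\item For every $k\in\N$, the formula $\nu(x,y_1+\cdots+y_k)$ has $\IP_k$.
\item The theory is not rosy.
\end{enumerate}
\end{theorem}

\begin{proof}
For the inequality, apply Proposition~\ref{prop:indep} to singletons $\Lambda_i$. Now suppose that $M(K)$ is infinite, and let $n,m\in\N$.

(1) Choose disjoint sets $\Lambda_i=\{\lambda_{i,1},\ldots,\lambda_{i,m}\}$ of size $m$, for $i\leq n$. Take $a_i$ and $b_{i,j}=b_{\lambda_{i,j}}$ as in Proposition~\ref{prop:indep}. For fixed $i$, the cosets $b_{i,j}N_{a_i}$ are pairwise disjoint. For any $f\colon\{1,\ldots,n\}\to\{1,\ldots,m\}$, the product $\prod_{l\leq n}b_{l,f(l)}$ lies in $b_{i,f(i)}N_{a_i}$ for every $i$. As $n$ and $m$ are arbitrary, compactness yields $\TP$.

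(2) Choose distinct real places $\lambda_s$ for $s\in\{1,\ldots,n\}^k$. By Lemma~\ref{lem:approx}, there are $c_{l,i}\in K$ such that $\lambda_s(c_{l,i})$ is within $1/(2k)$ of $-1$ if $s_l=i$, and within $1/(2k)$ of $k$ otherwise. Put $a_t=c_{1,t_1}+\cdots+c_{k,t_k}$. Then $\lambda_t(a_t)<0$. For $s\neq t$ we have $\lambda_s(a_t)\geq k-(k-1)-\frac12>0$. Now apply Proposition~\ref{prop:indep} to the singletons $\{\lambda_t\}$ and the elements $a_t$.

(3) With $a_1,\ldots,a_n$ as in (1), the index of $\bigcap_{j\leq i}N_{a_j}$ in $K^\times\cap\bigcap_{j<i}N_{a_j}$ is at least $m$ for each $i\leq n$. By compactness, for each $n$ there is a model with a tuple for which all these indices are infinite. Hence the conclusion of Fact~\ref{fact:rosy} fails.
\end{proof}

\section{Pythagoras numbers}\label{sec:pyth}

\subsection{Real places of ultraproducts}

The idea of the next proof is as follows. In an ultraproduct, sums of squares of non-standard length form a strictly increasing chain of preorderings. If two of these are compatible with the same finitely many real places, then at each of these places addition can be replaced by multiplication. Pfister's theorem and an induction in the factors then show that the two preorderings coincide.

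\begin{theorem}\label{thm:ultra}
Let $(K_n)_{n\in\N}$ be fields of characteristic different from $2$ such that $p(K_n)\to\infty$, where $p(K_n)=\infty$ is allowed. Let $\UU$ be a non-principal ultrafilter on $\N$. Then $F=\prod_nK_n/\UU$ has infinitely many real places.
\end{theorem}

\begin{proof}
``Almost all $n$'' refers to $\UU$. A subset of $F$ is called internal if it is an ultraproduct of subsets of the $K_n$. By $\aleph_1$-saturation, an internal set which is covered by an increasing sequence of internal sets is contained in one of them.

Choose $k_n\in\N_0$ with $k_n\to\infty$ so slowly that, for each $r\in\N$, we have $2^{rk_n}<p(K_n)$ for all but finitely many $n$. For instance, take the integer part of $\sqrt{\log_2\min(p(K_n),n)}$. For $r,m\in\N_0$, put
$$G_{r,m}=\prod_nG_{rk_n+m}(K_n)/\UU,\qquad T_r=\bigcup_{m\in\N_0}G_{r,m}.$$
By Fact~\ref{fact:pfister}, each $G_{r,m}$ is a subgroup of $F^\times$ containing the non-zero squares. For fixed $r$ and $m$, almost all $n$ satisfy
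$$rk_n+m+1\leq(r+1)k_n\quad\text{and}\quad 2^{(r+1)k_n}<p(K_n).$$
Therefore \eqref{eq:pyth} gives $-1\notin G_{r,m}$ and $G_{r,m}\subsetneq G_{r,m+1}\subseteq G_{r+1,0}$. The sum of two elements of $G_{r,m}$ is thus non-zero and lies in $G_{r,m+1}$. Hence $T_0\subseteq T_1\subseteq\cdots$ are preorderings of $F$. By saturation,
\begin{equation}\label{eq:strict}
G_{r+1,0}\not\subseteq T_r\qquad\text{for all }r\in\N_0.
\end{equation}

Assume, for a contradiction, that $M(F)$ is finite. The sets
$$M_r=\{\lambda_P\mid P\text{ is an ordering of }F\text{ containing }T_r\}$$
decrease with $r$, so we can fix $r$ with $M_r=M_{r+1}$. Let $P$ be any ordering containing $T_r$. We will show that $G_{r+1,0}\subseteq P$. By Fact~\ref{fact:as}, this contradicts \eqref{eq:strict}.

\emph{Step 1: isolating the place of $P$.} Let $\lambda=\lambda_P$. By Lemma~\ref{lem:approx}, there is $e\in U_\lambda$ with $e\in-U_\mu$ for every other $\mu\in M(F)$. Then $S=T_r[e]$ is a preordering contained in $P$. Every ordering containing $S$ contains $e$, so its real place is $\lambda$. By Fact~\ref{fact:as} and Lemma~\ref{lem:places}~(1), we obtain $U_\lambda\subseteq S$. Represent $e$ by a sequence of elements $e_n\in K_n^\times$. Then $S$ is the increasing union of the internal groups
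$$E_m=\prod_nG_{rk_n+m}(K_n,e_n)/\UU,\qquad m\in\N_0.$$

\emph{Step 2: replacing addition by multiplication.} Since $\lambda\in M_r=M_{r+1}$, there is an ordering $Q\supseteq T_{r+1}$ with $\lambda_Q=\lambda$. Let $z\in G_{r+1,0}$, so that $z\in Q$. If $\lambda(z)\neq\infty$, then $\lambda(z)\geq0$ and $1+z\in U_\lambda$. Otherwise $1+z^{-1}\in U_\lambda$. In both cases $1+z\in S\cup zS$. So $G_{r+1,0}$ is covered by the internal sets $\{z\in F^\times\mid 1+z\in E_m\cup zE_m\}$, and it is contained in one of them. Fix such an $m$. By \L o\'s's Theorem, for almost all $n$ the group $E=G_{rk_n+m}(K_n,e_n)$ satisfies
\begin{equation}\label{eq:rigid}
1+z\in E\cup zE\qquad\text{for all }z\in G_{(r+1)k_n}(K_n).
\end{equation}

\emph{Step 3: induction in the factors.} Fix $n$ such that \eqref{eq:rigid} holds. We show by induction on $j\leq2^{(r+1)k_n}$ that every non-zero sum $x$ of $j$ squares in $K_n$ lies in $E$. This is clear for $j=1$. For $j>1$, write $x=y^2+x'$, where $x'$ is a sum of $j-1$ squares. We may assume that $y\neq0$ and $x'\neq0$. Then $z=x'/y^2$ is a non-zero sum of $j-1$ squares. So $z\in G_{(r+1)k_n}(K_n)$, and $z\in E$ by induction. Since $E$ is a group, \eqref{eq:rigid} gives $1+z\in E$. Hence $x=y^2(1+z)\in E$.

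Thus $G_{(r+1)k_n}(K_n)\subseteq G_{rk_n+m}(K_n,e_n)$ for almost all $n$. This means that $G_{r+1,0}\subseteq E_m\subseteq S\subseteq P$, as claimed.
\end{proof}

\subsection{Fields of finite real type}

\begin{definition}
A formally real field $K$ is of \textbf{finite real type} if both $p(K)$ and $M(K)$ are finite.
\end{definition}

\begin{corollary}\label{cor:equiv}
For a formally real field $K$, the following are equivalent.
\begin{enumerate}
\item $K$ is of finite real type.
\item Every field elementarily equivalent to $K$ has finitely many real places.
\item Some non-principal ultrapower $K^{\N}/\UU$ has finitely many real places.
\end{enumerate}
If they hold, then $p(K)$ and $|M(K)|$ depend only on the $\Lr$-theory of $K$.
\end{corollary}

\begin{proof}
Assume (1) and let $L\equiv K$. Then $L$ is formally real and $p(L)=p(K)$, so one formula defines both $\Sigma_K$ and $\Sigma_L$. We claim that $|M(L)|\geq n$ if and only if there is $x\in L$ with
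$$(x-3i)^2-1\notin\Sigma_L\cup\{0\}\qquad\text{for }i=1,\ldots,n.$$
By Fact~\ref{fact:as}, this condition says that there are orderings $P_1,\ldots,P_n$ such that $|x-3i|<1$ with respect to $P_i$. In that case the values $\lambda_{P_i}(x)$ are distinct. The converse follows from Lemma~\ref{lem:approx} and Lemma~\ref{lem:places}~(2). The claim also applies to $K$, and its condition is first-order. So $|M(L)|=|M(K)|$, which proves (2) and the last assertion.

Clearly (2) implies (3). Assume (3). Then $p(K)$ is finite by Theorem~\ref{thm:ultra}. Every ordering of $K$ extends to the ultrapower, hence so does every real place. Thus $M(K)$ is finite.
\end{proof}

\section{Definable orderings and convex valuations}\label{sec:def}

In this section $K$ is a field of finite real type and $<$ is an arbitrary ordering on $K$. We write $P$ for its set of positive elements, $\lambda=\lambda_P$ for its real place and $v=v_\lambda$ for its natural valuation. Intervals, absolute values and convexity refer to $<$. Put
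$$B_\lambda=\{x\in K\mid 1-x^2\in T_\lambda\}.$$
Since $U_\lambda\subseteq T_\lambda\subseteq P$, we have
\begin{equation}\label{eq:ball}
\{x\in K\mid\lambda(x)\in\R,\ |\lambda(x)|<1\}\subseteq B_\lambda\subseteq(-1,1).
\end{equation}

\subsection{Orderings}

\begin{theorem}\label{thm:order}
The sets $T_\lambda$ and $B_\lambda$ are existentially $\Lr$-definable with one parameter. Moreover:
\begin{enumerate}
\item The sets $cB_\lambda$, $c\in K^\times$, form a neighbourhood basis of $0$ for the order topology, and this topology has an $\Lr$-definable basis of open sets.
\item If $vK/2vK$ is finite, then $<$ is existentially $\Lr$-definable.
\item If $vK$ is $2$-divisible, then $P=T_\lambda$. This is the case if $K$ is dense in $\rc K$.
\end{enumerate}
\end{theorem}

\begin{proof}
As $M(K)$ is finite, Lemma~\ref{lem:approx} gives $e\in U_\lambda$ with $e\in-U_\mu$ for every other $\mu\in M(K)$. The orderings containing $\Sigma_K[e]$ are exactly those with real place $\lambda$. Hence $T_\lambda=\Sigma_K[e]$ by Fact~\ref{fact:as} and Lemma~\ref{lem:places}. Since $p(K)$ is finite, this set is existentially definable over $e$, and so is $B_\lambda$.

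(1) By \eqref{eq:ball}, we have $(-\frac12,\frac12)\subseteq B_\lambda\subseteq(-1,1)$, which gives the first claim. The interior $B^\circ$ of $B_\lambda$ is defined by $\exists c\neq0\ (x+cB_\lambda\subseteq B_\lambda)$, and the sets $a+cB^\circ$ with $c\neq0$ form a basis.

(2) By Lemma~\ref{lem:places}~(3), the index of $T_\lambda$ in $P$ is $|vK/2vK|$. If it is finite, then $P$ is a finite union of cosets of $T_\lambda$.

(3) The first claim follows from the same index formula. Suppose that $K$ is dense in $\rc K$, and let $a\in P$. There is $b\in K$ with $\sqrt a<b<2\sqrt a$, and then $v(a)=2v(b)$.
\end{proof}

\begin{example}
Some hypothesis on $K$ is needed here. Let $s_1,s_2,\ldots\in\R$ be algebraically independent. The archimedean ordering of $\Q(s_1,s_2,\ldots)$ is not $\Lr$-definable: for large $n$, the automorphism which changes the sign of $s_n$ and fixes all other $s_i$ fixes any given finite set of parameters.
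\end{example}

\subsection{Convex valuations}

For henselian valuations and the language $\Lor$, the following is \cite[Theorem~5.3]{kkl}. It was extended to convex valuations, still in $\Lor$, in \cite[Theorem~3.1]{djkk}. For arbitrary ordered fields it fails in $\Lr$, by \cite[Examples~3.5 and~3.6]{djkk}. In cases (1) and (2) we adapt the formulas of \cite{djkk}, with $B_\lambda$ in place of the interval $(-1,1)$.

\begin{theorem}\label{thm:convex}
Let $u$ be a convex valuation on $(K,<)$. Then $u$ is $\Lr$-definable in each of the following cases.
\begin{enumerate}
\item $uK$ is discretely ordered.
\item $uK$ is not closed in its divisible hull.
\item $Ku$ is not closed in its real closure.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $u$ is a coarsening of $v$, \eqref{eq:ball} gives $\MM_u\subseteq B_\lambda\subseteq\OO_u$. So an element $z$ with $u(z)\neq0$ lies in $B_\lambda$ if and only if $u(z)>0$.

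(1) Let $c\in K$ have least positive value. Then $u(x^2/c)\neq0$ for all $x$, and $\MM_u=\{x\mid x^2/c\in B_\lambda\}$. The ring $\OO_u$ is definable from $\MM_u$.

(2) Let $\gamma=u(c)/n$ be a limit point of $uK$ which lies in the divisible hull but not in $uK$. Then $u(x^n/c)\neq0$ for all $x$, so the set
$$D=\{x\in K\mid x^n/c\in B_\lambda\}=\{x\in K\mid u(x)>\gamma\}$$
is definable. Clearly $yD\subseteq D$ for $y\in\OO_u$. Suppose that $u(y)=-\delta<0$. Choose $g\in uK$ with $|g-\gamma|<\delta$. One of $g$ and $g+\delta$ lies in $(\gamma,\gamma+\delta)$. If $x$ has this value, then $x\in D$ and $yx\notin D$. Hence $\OO_u=\{y\mid yD\subseteq D\}$.

(3) Let $\alpha\in\rc{(Ku)}\setminus Ku$ be a limit point of $Ku$. Let $f\in\OO_u[X]$ be a monic lift of the minimal polynomial $\ol f$ of $\alpha$ over $Ku$. We claim that
$$\OO_u=\{y\in K\mid\exists x\ \ yf(x)\in B_\lambda\}.$$
As $f$ is monic and $\ol f$ has no root in $Ku$, we have $u(f(x))\leq0$ for all $x\in K$. Hence $yf(x)\in B_\lambda$ implies $u(y)\geq0$. Conversely, let $y\in\OO_u$. By continuity of $\ol f$ at $\alpha$, there is $x\in\OO_u$ with $|\ol y\,\ol f(\ol x)|<\frac12$. Then $|yf(x)|<\frac12$, so $yf(x)\in B_\lambda$.
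\end{proof}

For a prime $\ell$, let $\Delta_\ell$ be the largest $\ell$-divisible convex subgroup of $vK$. Let $v_\ell$ be the coarsening of $v$ with value group $vK/\Delta_\ell$. For almost real closed fields these valuations are $\Lr$-definable by Delon and Farr\'e \cite{df}. Our formula for them is in the tradition of Jacob's construction of valuations from fans \cite{jacob}.

\begin{proposition}\label{prop:vl}
For every prime $\ell$, the valuation $v_\ell$ is $\Lr$-definable. Moreover, the ordering induced on the residue field $Kv_2$ is interpretable in the pure field $K$.
\end{proposition}

\begin{proof}
Let $W=\{x\in K^\times\mid v(x)\in\ell vK\}$. We claim that $x\in W$ if and only if $(xy^\ell)^2-2\in B_\lambda$ for some $y\in K$. Given such a $y$, we have $1<(xy^\ell)^2<3$, so $v(xy^\ell)=0$. Conversely, if $x\in W$, choose $y$ with $v(xy^\ell)=0$. After multiplying $y$ by a suitable rational number, we have $|\lambda((xy^\ell)^2)-2|<1$, and \eqref{eq:ball} applies. It follows that the set
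$$A=B_\lambda\setminus(W\cup\{0\})=\{x\in K^\times\mid v(x)>0,\ v(x)\notin\ell vK\}$$
is definable. We show that $y\in K^\times$ lies in $\OO_{v_\ell}$ if and only if $y^\ell A\subseteq A$.

Both conditions hold if $v(y)\geq0$, so let $v(y)=-\delta<0$. If $\delta\in\Delta_\ell$, then every $x\in A$ satisfies $v(x)>\ell\delta$, because $v(x)\notin\Delta_\ell$. Hence $y^\ell A\subseteq A$. Conversely, suppose that $y^\ell A\subseteq A$. Then no element of $A$ has its value in $(0,\ell\delta)$, so $[0,\ell\delta]\subseteq\ell vK$. Subtracting multiples of $\ell\delta$, we see that the convex subgroup generated by $\delta$ is contained in $\ell vK$. By convexity it is $\ell$-divisible, whence $\delta\in\Delta_\ell$.

Finally, a unit $x$ of $v_2$ satisfies $v(x)\in\Delta_2\subseteq2vK$. By Lemma~\ref{lem:places}~(3), its residue is positive if and only if $x\in T_\lambda$.
\end{proof}

To treat the remaining case we use a result of Jahnke, Simon and Walsberg, see \cite[Proposition~6.5]{jsw} and \cite[Fact~5.1]{kkl}.

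\begin{fact}\label{fact:jsw}
An ordered field which is not dense in its real closure has a non-trivial $\Lor$-definable convex valuation.
\end{fact}

\begin{corollary}\label{cor:dich}
If $K$ is not dense in $\rc K$, then $(K,<)$ has a non-trivial $\Lr$-definable convex valuation.
\end{corollary}

\begin{proof}
If $vK$ is not $2$-divisible, then $v_2$ is non-trivial, and Proposition~\ref{prop:vl} applies. Otherwise $<$ is $\Lr$-definable by Theorem~\ref{thm:order}, and Fact~\ref{fact:jsw} applies.
\end{proof}

\section{Applications to NIP, $\NTP$ and rosy fields}\label{sec:appl}

\begin{theorem}\label{thm:main}
Let $K$ be a formally real field. Then either $K$ is of finite real type, or its $\Lr$-theory has $\TP$, has $\IP_k$ for every $k$ and is not rosy.
\end{theorem}

\begin{proof}
Suppose that $K$ is not of finite real type. By Corollary~\ref{cor:equiv}, some field elementarily equivalent to $K$ has infinitely many real places. Apply Theorem~\ref{thm:wild} to that field.
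\end{proof}

\begin{proof}[Proof of the Main Theorem]
The field $K$ is of finite real type by Theorem~\ref{thm:main}. Parts (1) and (2) follow from Theorem~\ref{thm:order}, and part (3) is Corollary~\ref{cor:dich}.
\end{proof}

Theorem~\ref{thm:convex} and Proposition~\ref{prop:vl} also apply to all these fields. As the hypotheses pass to reducts, they apply in particular to NIP ordered fields. The Shelah--Hasson Conjecture for ordered fields dense in their real closure was singled out in \cite[Questions~6.1 and~6.2]{kkl2}. We can now see that this case does not depend on the choice of language.

\begin{corollary}\label{cor:lang}
Let $(K,<)$ be dense in its real closure. Then $K$ is NIP (respectively strongly NIP, $\NTP$, $k$-dependent, rosy) in $\Lr$ if and only if $(K,<)$ has the same property in $\Lor$.
\end{corollary}

\begin{proof}
If either structure has one of these properties, then $<$ is $\Lr$-definable by the Main Theorem.
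\end{proof}

\begin{example}
\begin{enumerate}
\item Every infinite totally real algebraic extension of $\Q$ has infinitely many real places. So it has $\TP$ and $\IP_k$ for all $k$.
\item There are uniquely ordered fields of infinite Pythagoras number \cite{prestel,hoffmann}. Although they have only one real place, they also have $\TP$ and $\IP_k$ for all $k$.
\item An NIP or $\NTP$ subfield of $\R$ has only finitely many embeddings into $\R$. In particular, its automorphism group is finite.
\item If $p(K)$ is finite and $K$ is formally real, then $y-x\in\Sigma_K$ defines a strict partial order with an infinite chain. So every formally real field has $\TP$ or the strict order property.
\end{enumerate}
\end{example}

The finiteness statements are uniform. The first part of the next corollary also concerns fields which are not formally real. For those it bounds the level, i.e.\ the number of squares needed to represent $-1$, which is at most $p(K)$.

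\begin{corollary}\label{cor:uniform}
\begin{enumerate}
\item For every $d\in\N_0$ there is $p_d\in\N$ such that every field $K$ with $d(K)\leq d$ satisfies $p(K)\leq p_d$.
\item If a field $K$ has finite burden, then $|M(K)|$ is at most the burden of $K$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Otherwise there are fields $K_n$ with $d(K_n)\leq d$ and $p(K_n)>n$. Their characteristic is not $2$, as fields of characteristic $2$ have Pythagoras number $1$. The condition $d(K)\leq d$ is first-order, so it holds in a non-principal ultraproduct $F$ of the $K_n$. Theorem~\ref{thm:wild} gives $|M(F)|\leq d$, contradicting Theorem~\ref{thm:ultra}.

(2) We may assume that $K$ is formally real. Finite burden implies $\NTP$, so $K$ is of finite real type. Let $M(K)=\{\lambda_1,\ldots,\lambda_n\}$ and consider the definable sets $3j+B_{\lambda_i}$, for $i\leq n$ and $j\in\N$. For fixed $i$ they are pairwise disjoint, by \eqref{eq:ball}. For any $j_1,\ldots,j_n$, the intersection $\bigcap_i(3j_i+B_{\lambda_i})$ is non-empty, by \eqref{eq:ball} and Lemma~\ref{lem:approx}. This is an inp-pattern of depth $n$.
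\end{proof}

\begin{remark}
The bound in (2) is attained for every $n\in\N$. A bounded pseudo real closed field with exactly $n$ orderings has $n$ real places, and its burden is $n$ by \cite{montenegro}. In particular, for $\NTP$ fields ``finitely many real places'' cannot be improved to any absolute bound.
\end{remark}

It has been conjectured that infinite rosy fields are bounded and pseudo real closed (see \cite{krupinski,kmw}). The following consequence of this conjecture was proved for large fields in \cite[Theorem~C]{kmw}. It holds without that assumption.

\begin{corollary}\label{cor:rosy}
Let $K$ be a rosy field.
\begin{enumerate}
\item $K$ has only finitely many orderings, and each of them is $\Lr$-definable.
\item $K$ is dense in its real closure with respect to each of its orderings.
\item Non-empty open intervals of two distinct orderings always intersect.
\end{enumerate}
\end{corollary}

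\begin{proof}
We may assume that $K$ is formally real, so that it is of finite real type. Let $P$ be an ordering. No non-trivial convex valuation $u$ is definable. Indeed, for $0\neq c\in\MM_u$, each group in the chain $K\supseteq c\OO_u\supseteq c^2\OO_u\supseteq\cdots$ has infinite index in the preceding one, as $Ku$ is infinite. If $u$ were definable, this would contradict Fact~\ref{fact:rosy}.

Now (2) follows from Corollary~\ref{cor:dich}. By Theorem~\ref{thm:order}, we have $P=T_{\lambda_P}$. So $P$ is definable and is determined by its real place, which proves (1).

For (3) we argue as in \cite{kmw}. It is shown in \cite[Section~3]{kmw}, for any field, that if two distinct orderings induce the same topology, then a non-trivial convex valuation is definable from them. By (1) and the first paragraph, distinct orderings of $K$ therefore induce distinct topologies. The claim follows from the approximation theorem for V-topologies \cite[Theorem~4.1]{pz}.
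\end{proof}

\section{Open Questions}\label{sec:questions}

The bounds $p_d$ in Corollary~\ref{cor:uniform} were obtained by compactness and may depend on $d$. The NIP field $\Q_2$ has Pythagoras number $4$.

\begin{question}
Is there an absolute bound on the Pythagoras numbers of NIP fields, or of $\NTP$ fields?
\end{question}

By Theorem~\ref{thm:order}, an ordering of an NIP field $K$ is given by the definable group $T_\lambda$ together with a character of the interpretable group $K^\times/T_\lambda$. This group is infinite exactly when $v_\lambda K/2v_\lambda K$ is infinite, and only this case is left open in the following question.

\begin{question}
If $K$ is an NIP field and $<$ is any ordering on $K$, is $(K,<)$ NIP?
\end{question}

Finally, a formally real field without the strict order property would have infinite Pythagoras number, so it would fall under the second alternative of Theorem~\ref{thm:main}.

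\begin{question}
Does every formally real field have the strict order property?
\end{question}

\end{document}
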